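\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CB}{\overline{\mathbb{B}}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\KG}{\mathcal{K}_G}
\newcommand{\KT}{\mathcal{K}_{\mathrm{tp}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\graph}{Graph}
\DeclareMathOperator*{\osc}{osc}

\title{\large\bf A short proof of the characterization of $W^{2,p}$ submanifolds\\
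by global curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolasi\'nski, Strzelecki and von der Mosel proved that, for $p>m$, an $m$-fine set
$\Sigma\subset\R^n$ is an embedded $W^{2,p}$-submanifold exactly when its global Menger
curvature, or its global tangent--point curvature, lies in $L^p(\Sigma)$. We give a short
proof of this theorem in every dimension and codimension. A scalar recursion and a nearest
point argument show that $\Sigma$ is locally a Lipschitz graph, and on such a graph the
global Menger curvature bounds the second difference quotients pointwise. Apart from basic
calculus and measure theory, we use only Morrey's inequality and the Hardy--Littlewood
maximal theorem. We also recover, without linking invariants, the fact that the energy alone
determines a lower bound for the size of the graph patches.
\end{abstract}

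\section{Introduction}

How much work is needed to see that a compact set with $p$-integrable global curvature is a
manifold with two derivatives in $L^p$? S.~Kolasi\'nski, P.~Strzelecki and H.~von der Mosel
\cite{KSM} established this fact and its converse for two curvatures, one built from
simplices and one from tangent spheres. Their proof reaches $W^{2,p}$ through a chain of
increasingly precise H\"older estimates for the tangent planes. We show that this chain can
be omitted: Lipschitz graphs are a sufficient starting point, and they can be obtained
directly.

Throughout, $0<m<n$, $m<p\le\infty$ and $\tau:=1-m/p$. We write $\B(x,r)$ and $\CB(x,r)$ for
open and closed balls in $\R^n$, $\HM^m$ for Hausdorff measure, and $G(n,m)$ for the set of
$m$-dimensional linear subspaces of $\R^n$. For $P\in G(n,m)$, the orthogonal projections
onto $P$ and $P^\perp$ are $\pi_P$ and $Q_P$, and $P_R:=P\cap\B(0,R)$. The set
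$\Sigma\subset\R^n$ is always compact and, as is tacit in \cite{KSM}, has more than one
point.

\subsection{Statement of the results}

The definitions are those of \cite{KSM}. For $x\in\Sigma$ and $r>0$ put
\begin{align*}
\beta_\Sigma(x,r)&:=\frac1r\inf_{H\in G(n,m)}\ \sup_{y\in\Sigma\cap\B(x,r)}\dist(y,x+H),\\
\theta_\Sigma(x,r)&:=\frac1r\inf_{H\in G(n,m)}
 d_{\HM}\bigl(\Sigma\cap\CB(x,r),\,(x+H)\cap\CB(x,r)\bigr),
\end{align*}
where $d_{\HM}(X,Y):=\sup_{x\in X}\dist(x,Y)+\sup_{y\in Y}\dist(y,X)$.

\begin{definition}[\textbf{$m$-fine sets}]\label{def:fine}
We write $\Sigma\in\F(m)$, and call $\Sigma$ \emph{$m$-fine}, if for some $A_\Sigma>0$ and
$M_\Sigma\ge2$ the inequalities
\[
\HM^m(\Sigma\cap\B(x,r))\ge A_\Sigma r^m
\qquad\text{and}\qquad
\theta_\Sigma(x,r)\le M_\Sigma\,\beta_\Sigma(x,r)
\]
hold whenever $x\in\Sigma$ and $0<r\le\diam\Sigma$.
\end{definition}

\begin{definition}[\textbf{Global curvatures}]
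The \emph{global Menger curvature} at $x\in\Sigma$, and the \emph{global tangent--point
curvature} at $x$ relative to $H\in G(n,m)$, are
\[
\KG(x):=\sup_{x_1,\dots,x_{m+1}\in\Sigma}
\frac{\HM^{m+1}(\conv\{x,x_1,\dots,x_{m+1}\})}{(\diam\{x,x_1,\dots,x_{m+1}\})^{m+2}},
\qquad
\KT(x,H):=\sup_{y\in\Sigma}\frac{2\dist(y,x+H)}{|y-x|^2},
\]
with the convention $0/0=0$.
\end{definition}

\begin{definition}[\textbf{$W^{2,p}$-submanifolds}]\label{def:mfd}
The set $\Sigma$ is an \emph{embedded $W^{2,p}$-submanifold without boundary} if for every
$a\in\Sigma$ one can find $P\in G(n,m)$, $R>0$ and $f\in W^{2,p}(P_{2R},P^\perp)$ with
\[
\Sigma\cap\B(a,R)=a+\bigl(\graph f\cap\B(0,R)\bigr).
\]
Here $\graph f$ consists of the points $\xi+f(\xi)$, and $f$ is the $C^1$ representative,
which exists because $p>m$.
\end{definition}

Our aim is to prove the following result, \cite[Theorem~1.4]{KSM}.

\begin{theorem}[\textbf{Kolasi\'nski, Strzelecki, von der Mosel}]\label{thm:main}
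For $\Sigma\in\F(m)$ and $p>m$, each of these statements implies the other two:
\begin{enumerate}
\item[\rm(1)] $\Sigma$ is an embedded $W^{2,p}$-submanifold of $\R^n$ without boundary;
\item[\rm(2)] $\KG\in L^p(\Sigma,\HM^m)$;
\item[\rm(3)] $\KT(\cdot,H(\cdot))\in L^p(\Sigma,\HM^m)$ for some map
$H\colon\Sigma\to G(n,m)$.
\end{enumerate}
\end{theorem}

By a \emph{patch of radius $R$ at $a\in\Sigma$ over $P\in G(n,m)$} we mean a $1$-Lipschitz
map $f\colon P_R\to P^\perp$ such that
\[
\Sigma\cap\B(a,R)\ \subset\ a+\graph f\ \subset\ \Sigma .
\]
The proof in \cite{KSM} also produces patches whose size depends only on the energy; see
\cite[Sections 3.2--3.4]{KSM}. We do not need this for Theorem~\ref{thm:main}, but it can be
deduced afterwards.

\begin{theorem}[\textbf{Uniform patches}]\label{thm:unif}
There are $c,C>0$, depending only on $n,m,p$, with the following property. If
$\Sigma\in\F(m)$ and $\|\KG\|_{L^p}\le\Lambda$ for some $\Lambda\in(0,\infty)$, then at each
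$a\in\Sigma$ there is a patch $f$ of radius $c\Lambda^{-1/\tau}$ over $T_a\Sigma$, and
$\|D^2f\|_{L^p}\le C\Lambda$.
\end{theorem}

By Lemma~\ref{lem:compare}, the same holds with $\KT$ in place of $\KG$.

\subsection{Earlier work and the plan of the proof}

For curves, a result of this type is due to Strzelecki and von der Mosel \cite{SM}. In
general, the only complete proof of Theorem~\ref{thm:main} that we know of is the original
one. It derives (1) from (2) and from (3) separately, in four stages. A power decay of the
$\beta$ numbers and a theorem of G.~David, C.~Kenig and T.~Toro \cite[Proposition~9.1]{DKT}
make $\Sigma$ a $C^{1,\kappa}$-manifold. A construction based on linking invariants gives
uniform Ahlfors regularity. Slicing and iteration improve $\kappa$ to $\tau$. Finally,
P.~Haj\l{}asz's pointwise description of Sobolev functions \cite{Haj} yields $W^{2,p}$.

We prove the cycle $(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(2)$. The last implication is
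a pointwise inequality, so regularity has to be proved for $\KG$ only. This is done in three
steps.

First, the $\beta$ numbers decay like some power of the radius (Section~\ref{sec:beta}). The
idea of moving a vertex of a large simplex to a point of small curvature comes from
\cite[Section~3.1]{KSM}; see also \cite{Kol}. We follow only the volume of the simplex,
which is a Lipschitz function of the vertex, and so we need no stability estimate for its
heights.

Second, $\Sigma$ has a patch at each point (Section~\ref{sec:graph}). Stronger statements
are known: besides \cite{DKT}, see the $C^1$ criterion in B.~K\"afer
\cite[Theorem~1.2]{Kaf}, where an independent proof by A.~Ranjbar-Motlagh is also mentioned,
and compare the Lipschitz graphs in \cite{KM}. The argument in \cite{Kaf} compares planes
at different points and scales, and excludes holes by a Reifenberg-type parametrization
taken from \cite{DKT}. We use none of these results. We fix one plane and estimate a single
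number at each scale, the largest slope of a chord. Holes are then excluded by minimizing a
distance, a device familiar from proofs of the inverse function theorem.

Third, every patch is of class $W^{2,p}$ (Section~\ref{sec:second}). Here we borrow from
S.~Blatt and Kolasi\'nski \cite[Section~4]{BK} the observation that volumes of simplices
control second differences. They use it for $C^1$ manifolds and energies with at least two
integrations, and obtain fractional Sobolev regularity. For $\KG$ it becomes a pointwise
inequality on any Lipschitz graph, and this inequality replaces the last three stages of
\cite{KSM}.

Section~\ref{sec:unif} proves Theorem~\ref{thm:unif} and may be skipped. In
Section~\ref{sec:converse} we close the cycle. The maximal function estimate used there is
that of \cite[Section~4.1]{KSM}, applied to $\KT$ without passing through $\beta$ numbers.

\section{Preliminaries}

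Unless other parameters are indicated, $C$ denotes a constant that depends only on $n,m,p$
and may change from line to line.

\subsection{Volumes of simplices}

The volume of a parallelepiped is the product of its successive heights:
\begin{equation}\label{eq:heights}
|v_1\wedge\dots\wedge v_k|=\prod_{j=1}^k\dist\bigl(v_j,\lin\{v_i:i<j\}\bigr)
\le\prod_{j=1}^k|v_j| .
\end{equation}
The function
\[
V(x_0,\dots,x_{m+1}):=|(x_1-x_0)\wedge\dots\wedge(x_{m+1}-x_0)|
=(m+1)!\,\HM^{m+1}(\conv\{x_0,\dots,x_{m+1}\})
\]
is symmetric in its arguments. If $x_0,\dots,x_{m+1}\in\Sigma$ have mutual distances at most
$d$, then by definition
\begin{equation}\label{eq:VK}
V(x_0,\dots,x_{m+1})\le(m+1)!\,\KG(x_0)\,d^{m+2}.
\end{equation}
As a supremum of lower semicontinuous functions, $\KG$ is Borel measurable. So is
$x\mapsto\KT(x,T_x\Sigma)$ on a $C^1$ submanifold, for the same reason.

\subsection{Two classical inequalities}

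\emph{Morrey's inequality} \cite[Section~4.5.3]{EG}: if $B\subset\R^m$ is a ball of radius
$r$ and $m<q\le\infty$, then each $u\in W^{1,q}(B)$ has a continuous representative, and
\begin{equation}\label{eq:morrey}
\osc_B u\le C(m,q)\,r^{1-m/q}\,\|Du\|_{L^q(B)} .
\end{equation}
\emph{The maximal theorem} \cite[Chapter~I, Theorem~1]{St}: for $1<s\le\infty$ the operator
\[
\mathcal{M}u(\xi):=\sup_{r>0}\,r^{-m}\int_{|\zeta-\xi|<r}|u(\zeta)|\,d\zeta
\]
is bounded on $L^s(\R^m)$.

\section{From global Menger curvature to $W^{2,p}$ graphs}

This section proves $(2)\Rightarrow(1)$, one step per subsection. We fix
$\Lambda\in(0,\infty)$ with $\|\KG\|_{L^p(\Sigma,\HM^m)}\le\Lambda$.

\subsection{A power decay of the $\beta$ numbers}\label{sec:beta}

\begin{lemma}\label{lem:beta}
Let $x\in\Sigma$, $r>0$ and $0<\delta\le1$. If
$\HM^m(\Sigma\cap\B(x,\delta r))\ge A(\delta r)^m$ with $A>0$, then
\[
\beta_\Sigma(x,r)^{m+1}\le C\Bigl(\delta+A^{-1/p}\,\frac{\Lambda r^\tau}{\delta}\Bigr).
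\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_\Sigma(x,r)$. Any $m$ or fewer vectors lie in some member of $G(n,m)$. By
the definition of $\beta$, we can therefore choose $x_1,\dots,x_{m+1}$ one after another in
the compact set $\Sigma\cap\CB(x,r)$ so that
\[
\dist\bigl(x_j-x,\lin\{x_i-x:i<j\}\bigr)\ge\beta r .
\]
By \eqref{eq:heights}, $V(x,x_1,\dots,x_{m+1})\ge(\beta r)^{m+1}$. Next, some
$z\in\Sigma\cap\B(x,\delta r)$ satisfies
\[
\KG(z)\le\Lambda A^{-1/p}(\delta r)^{-m/p},
\]
since otherwise $\|\KG\|_{L^p}>\Lambda$. The function
\[
y\longmapsto V(y,x_1,\dots,x_{m+1})=|(y-x_1)\wedge(x_2-x_1)\wedge\dots\wedge(x_{m+1}-x_1)|
\]
is $(2r)^m$-Lipschitz by \eqref{eq:heights}. Comparing its values at $x$ and $z$ and using
\eqref{eq:VK}, we get
\[
(\beta r)^{m+1}\le(2r)^m\,\delta r+(m+1)!\,\KG(z)\,(2r)^{m+2}.
\]
Now divide by $r^{m+1}$ and note that $\delta^{-m/p}\le\delta^{-1}$.
\end{proof}

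The choice $\delta=r^{\tau/2}$, together with Definition~\ref{def:fine}, gives the
following.

\begin{corollary}\label{cor:theta}
If $\Sigma\in\F(m)$, then there is $L<\infty$ such that
$\theta_\Sigma(x,r)<Lr^{\tau/(2m+2)}$ for all $x\in\Sigma$ and
$0<r\le\min\{1,\diam\Sigma\}$. \qed
\end{corollary}

\subsection{Lipschitz graph patches}\label{sec:graph}

\begin{proposition}\label{prop:graph}
Let $L,\alpha,r_0>0$, and suppose that $\theta_\Sigma(x,r)<\eps(r):=Lr^\alpha$ for all
$x\in\Sigma$ and $0<r\le r_0$. Then there is a patch at every $a\in\Sigma$.
\end{proposition}

\begin{proof}
For $x\in\Sigma$ and $0<r\le r_0$ the hypothesis provides a plane $H_{x,r}\in G(n,m)$ with
two properties:
\begin{enumerate}
\item[(a)] if $y\in\Sigma\cap\CB(x,r)$, then $\dist(y-x,H_{x,r})\le\eps(r)r$;
\item[(b)] if $v\in H_{x,r}$ and $|v|\le r$, then $|x+v-y|\le\eps(r)r$ for some
$y\in\Sigma\cap\CB(x,r)$.
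\end{enumerate}
Assume $a=0$. For a radius $R\le r_0/3$, to be fixed below, set
\[
P:=H_{0,3R},\qquad \pi:=\pi_P,\qquad Q:=Q_P,\qquad S:=\Sigma\cap\CB(0,R).
\]

\emph{Step 1: chords are almost parallel to $P$.} For $0<r\le2R$ let
\[
s(r):=\frac1r\sup\bigl\{|Q(y-x)|:\ x\in S,\ y\in\Sigma\cap\CB(x,r)\bigr\}.
\]
Applying (b) to vectors of length $r$, we find by homogeneity that
\begin{equation}\label{eq:tilt}
|Qv|\le\bigl(s(r)+\eps(r)\bigr)|v|\qquad\text{for $x\in S$ and $v\in H_{x,r}$.}
\end{equation}
Let $x\in S$ and $y\in\Sigma\cap\CB(x,r/2)$. The projection $v$ of $y-x$ onto $H_{x,r}$
satisfies $|v|\le r/2$ and, by (a), $|y-x-v|\le\eps(r)r$. Hence \eqref{eq:tilt} yields
\[
s(r/2)\le s(r)+3\eps(r).
\]
For $R\le r\le2R$, property (a) of the plane $P=H_{0,3R}$ gives $s(r)\le6\eps(3R)$. By
iteration,
\[
s(r)\le6\eps(3R)+3\sum_{j\ge0}\eps(2^{1-j}R)=C(\alpha)LR^\alpha
\qquad\text{for all }0<r\le2R .
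\]
Fix $R$ so small that $s\le\frac14$ and $\eps\le\frac14$ on $(0,2R]$. Then
\begin{equation}\label{eq:cone}
|Qv|\le\tfrac12|v|\le|\pi v|
\end{equation}
for each chord $v=y-x$ with $x,y\in S$. By \eqref{eq:tilt}, the same is true for each
$v\in H_{x,r}$ with $x\in S$ and $r\le2R$. The statement about chords shows that $S$ is the
graph of a $1$-Lipschitz map $f\colon\pi(S)\to P^\perp$.

\smallskip
\emph{Step 2: there are no holes.} Let $\xi\in P_{R/6}$, and choose $x$ in the compact set
$S$ so that $d:=|\xi-\pi x|$ is minimal. Since $0\in S$, we have $d\le|\xi|$ and, by
\eqref{eq:cone}, $|x|\le2|\pi x|\le4|\xi|$. Thus $\Sigma\cap\CB(x,2d)\subset S$.

Suppose that $d>0$. By \eqref{eq:cone}, the linear map $\pi\colon H_{x,2d}\to P$ is
injective, hence onto, and the vector $v\in H_{x,2d}$ with $\pi v=\xi-\pi x$ has length at
most $2d$. Property (b) gives a point $y\in S$ with
\[
|\xi-\pi y|=|\pi(x+v-y)|\le\eps(2d)\cdot2d\le d/2 ,
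\]
contrary to the choice of $x$. So $d=0$. This proves that $P_{R/6}\subset\pi(S)$, and the
restriction of $f$ to $P_{R/6}$ is a patch.
\end{proof}

\subsection{Second differences and the $W^{2,p}$ estimate}\label{sec:second}

\begin{proposition}\label{prop:second}
Every patch $f\colon P_R\to P^\perp$ belongs to $W^{2,p}(P_R,P^\perp)$, and
$\|D^2f\|_{L^p(P_R)}\le C\Lambda$.
\end{proposition}

\begin{proof}
Let $f$ be a patch at $a$, and put $F(\xi):=a+\xi+f(\xi)\in\Sigma$. We claim that the second
difference $\Delta_h^2f(\xi):=f(\xi+h)-2f(\xi)+f(\xi-h)$ satisfies
\begin{equation}\label{eq:second}
|\Delta^2_hf(\xi)|\le C\,\KG(F(\xi))\,|h|^2
\qquad\text{for $\xi,h\in P$ with $0<|h|<R-|\xi|$.}
\end{equation}
Complete $h_1:=h$ to an orthogonal basis $h_1,\dots,h_m$ of $P$ with all $|h_j|=|h|$, and
let $h_0:=-h$. Set
\[
v_j:=F(\xi+h_j)-F(\xi)\quad(0\le j\le m),\qquad w:=v_0+v_1=\Delta_h^2f(\xi).
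\]
We have $\pi_Pw=0$ and $\pi_Pv_j=h_j$. As $\pi_P$ does not increase distances, each $v_j$
with $j\ge1$ is at distance at least $|h|$ from $\lin\{w,v_1,\dots,v_{j-1}\}$. Moreover
$|v_j|\le\sqrt2\,|h|$, so the simplex with vertices $F(\xi),F(\xi+h_0),\dots,F(\xi+h_m)$ has
diameter at most $3|h|$. By \eqref{eq:heights} and \eqref{eq:VK},
\[
|w|\,|h|^m\le|w\wedge v_1\wedge\dots\wedge v_m|=|v_0\wedge v_1\wedge\dots\wedge v_m|
\le(m+1)!\,\KG(F(\xi))\,(3|h|)^{m+2},
\]
which is \eqref{eq:second}.

The inverse of $F$ is $1$-Lipschitz and so does not increase $\HM^m$. Therefore
$\|\KG\circ F\|_{L^p(P_R)}\le\Lambda$. For $\varphi\in C_0^\infty(P_R)$, $e\in P$ and
$1/p+1/p'=1$, we obtain from \eqref{eq:second}
\[
\Bigl|\int f\,\partial_e^2\varphi\Bigr|
=\lim_{t\to0}\Bigl|\int f\,\frac{\Delta^2_{te}\varphi}{t^2}\Bigr|
=\lim_{t\to0}\Bigl|\int\frac{\Delta^2_{te}f}{t^2}\,\varphi\Bigr|
\le C\Lambda|e|^2\,\|\varphi\|_{L^{p'}} .
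\]
Since $p>1$, duality shows that the distribution $\partial_e^2f$ is an $L^p$ function of
norm at most $C\Lambda|e|^2$. The mixed derivatives are given by
$4\partial_e\partial_{e'}=\partial^2_{e+e'}-\partial^2_{e-e'}$, and $f$ and $Df$ are
bounded.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
By Corollary~\ref{cor:theta} and Proposition~\ref{prop:graph}, there is a patch at each
point of $\Sigma$. By Proposition~\ref{prop:second} it is of class $W^{2,p}$. So
Definition~\ref{def:mfd} is satisfied, with $R$ equal to half the radius of the patch.
\end{proof}

\begin{remark*}
In particular, $\Sigma$ is a compact $C^1$ submanifold without boundary. It therefore has
patches of some common radius over all its tangent planes. Proposition~\ref{prop:second}
applies to these too, so one may take $P=T_a\Sigma$ in Definition~\ref{def:mfd}.
\end{remark*}

\subsection{An application: patches of a size fixed by the energy}\label{sec:unif}

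This subsection is not used in the proof of Theorem~\ref{thm:main}. We enlarge the patches
as long as Morrey's inequality keeps them flat, in the spirit of J.~Langer's argument for
immersed surfaces \cite{La}. Lemma~\ref{lem:beta} prevents other sheets of $\Sigma$ from
coming close.

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Call $R$ \emph{admissible} if at every $x\in\Sigma$ there is a patch $f_x$ of radius $R$
over $T_x\Sigma$. All small radii are admissible by the preceding remark. We shall find
$\lambda_0=\lambda_0(n,m,p)\in(0,1]$ such that
\[
R\text{ is admissible and }\lambda:=\Lambda R^\tau\le\lambda_0
\quad\Longrightarrow\quad 2R\text{ is admissible.}
\]
Repeated doubling then shows that $(\lambda_0/\Lambda)^{1/\tau}$ is admissible, and
Proposition~\ref{prop:second} supplies the bound for $D^2f$.

Let $R$ be admissible with $\lambda\le1$, and put $\eta:=\lambda^{1/(2m+2)}\ge\lambda$.
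Since $f_x(0)=0$ and $Df_x(0)=0$, Proposition~\ref{prop:second} and \eqref{eq:morrey} give
$|Df_x|\le C\lambda$, and so
\begin{equation}\label{eq:flat}
|f_x(u)|\le C\eta|u|\qquad\text{for $u\in T_x\Sigma$, $|u|<R$.}
\end{equation}
Fix a point of $\Sigma$, say $0$. For $\rho\le R$, the projection of $\Sigma\cap\B(0,\rho)$
onto $P:=T_0\Sigma$ contains $P_{\rho/2}$, whence
$\HM^m(\Sigma\cap\B(0,\rho))\ge\rho^m/C$. Lemma~\ref{lem:beta} with $r=6R$ and
$\delta=\sqrt\lambda/6$ now gives $\beta_\Sigma(0,6R)\le C\eta$. Thus there is
$H\in G(n,m)$ with
\begin{equation}\label{eq:slab}
|Q_Hy|\le C\eta R\qquad\text{for }y\in\Sigma\cap\B(0,6R).
\end{equation}

Let $S:=\Sigma\cap\B(0,5R)$. We check that $|Q_Hv|\le C\eta|v|$ for all tangent vectors and
all chords $v$ of $S$. If $x\in S$, $v\in T_x\Sigma$ and $|v|=R/2$, apply \eqref{eq:slab}
to $x$ and to $x+v+f_x(v)$, and use \eqref{eq:flat}. A chord of length less than $R$ has the
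form $u+f_x(u)$ with $u\in T_x\Sigma$, so the previous case and \eqref{eq:flat} apply. For
the other chords \eqref{eq:slab} suffices.

In particular, the estimate holds for $v\in P$. Hence, for small $\eta$, every $w\in H$
equals $\pi_Hv$ for some $v\in P$ with $|v|\le2|w|$, and then
$|Q_Pw|\le|w-v|\le C\eta|w|$. Consequently, if $\lambda\le\lambda_0$ and $\lambda_0$ is
small enough, all tangent vectors and chords of $S$ satisfy
\[
|Q_Pv|\le|Q_P\pi_Hv|+|Q_Hv|\le C\eta|v|\le\tfrac12|v|\le|\pi_Pv| .
\]
So $S$ is a $1$-Lipschitz graph over $\pi_P(S)$, and $\pi_P(S)$ is open in $P$ by the
inverse function theorem. The set
$\pi_P(S)\cap P_{2R}=\pi_P(\Sigma\cap\CB(0,4R))\cap P_{2R}$ is also closed in $P_{2R}$, and
it contains $0$. It is therefore all of $P_{2R}$, and we have a patch of radius $2R$ over
$P$.
\end{proof}

\section{From $W^{2,p}$ graphs back to both curvatures}\label{sec:converse}

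It remains to prove $(1)\Rightarrow(3)$ and $(3)\Rightarrow(2)$. Neither implication uses
the assumption $\Sigma\in\F(m)$.

\subsection{The global tangent--point curvature}

\begin{proposition}\label{prop:tp}
If $\Sigma$ is a compact embedded $W^{2,p}$-submanifold without boundary, then the function
$x\mapsto\KT(x,T_x\Sigma)$ belongs to $L^p(\Sigma,\HM^m)$.
\end{proposition}

\begin{proof}
Let $a,P,R,f$ be as in Definition~\ref{def:mfd}, and put $F(\xi):=a+\xi+f(\xi)$. By
compactness, it is enough to prove integrability on $\Sigma\cap\B(a,R/2)$. Fix
$q=q(m,p)\in(m,p)$, extend $D^2f$ by zero to $P$, and set
$g:=\bigl(\mathcal{M}(|D^2f|^q)\bigr)^{1/q}$. The maximal theorem with exponent $p/q$ gives
$g\in L^p(P)$.

Let $x=F(\xi)\in\Sigma\cap\B(a,R/2)$, $y\in\Sigma$ and $r:=|y-x|>0$. If $r\ge R/2$, then
$\dist(y,x+T_x\Sigma)\le r\le2r^2/R$. Otherwise $y=F(\zeta)$ for some $\zeta$ in the ball
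$B:=P\cap\CB(\xi,r)\subset P_R$. The mean value inequality and \eqref{eq:morrey} then give
\begin{align*}
\dist(y,x+T_x\Sigma)&\le|f(\zeta)-f(\xi)-Df(\xi)(\zeta-\xi)|\le r\osc_BDf\\
&\le Cr^{2-m/q}\|D^2f\|_{L^q(B)}\le Cr^2g(\xi).
\end{align*}
Thus $\KT(x,T_x\Sigma)\le4/R+Cg(\xi)$. Since $F$ is Lipschitz on $P_R$, the right-hand side
is in $L^p(\Sigma\cap\B(a,R/2),\HM^m)$ as a function of $x$.
\end{proof}

\subsection{The global Menger curvature}

\begin{lemma}\label{lem:compare}
For all $x\in\Sigma$ and $H\in G(n,m)$ we have $\KG(x)\le\KT(x,H)/(2\cdot m!)$.
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_{m+1}\in\Sigma$ with $d:=\diam\{x,x_1,\dots,x_{m+1}\}>0$, let
$v_j:=x_j-x$ and $u_j:=\pi_Hv_j$. Then $|u_j|\le|v_j|\le d$ and
$|v_j-u_j|\le\frac12\KT(x,H)\,d^2$. Because $\dim H=m$, the product
$u_1\wedge\dots\wedge u_{m+1}$ vanishes, and therefore
\[
v_1\wedge\dots\wedge v_{m+1}
=\sum_{j=1}^{m+1}u_1\wedge\dots\wedge u_{j-1}\wedge(v_j-u_j)\wedge
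v_{j+1}\wedge\dots\wedge v_{m+1}.
\]
By \eqref{eq:heights}, $V(x,x_1,\dots,x_{m+1})\le\frac{m+1}2\,\KT(x,H)\,d^{m+2}$. Divide by
$(m+1)!\,d^{m+2}$ and take the supremum.
\end{proof}

Proposition~\ref{prop:tp} gives $(1)\Rightarrow(3)$ with $H(x)=T_x\Sigma$. Since $\KG$ is
measurable, Lemma~\ref{lem:compare} gives $(3)\Rightarrow(2)$ for an arbitrary map $H$.
Together with Section~\ref{sec:second}, this proves Theorem~\ref{thm:main}. \qed

\end{document}
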